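\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\title{Does Searching Until a Pre-test Passes\\ Make Inference Less Reliable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When a specification test rejects, researchers often change the controls, the comparison group or the bandwidth, and test again. We study the usual confidence interval of the first specification that passes. Suppose that the identifying assumptions hold and that the covariance of the estimators is separable, as in difference-in-differences with a common autocovariance or in regression discontinuity designs. If the test is quadratic, the interval cannot under-cover, however many specifications are tried and however they are correlated. With three or more tested restrictions, no other symmetric convex test has this guarantee. Without separability, we find the exact worst case. When the identifying assumptions fail, we give conditions under which searching is still at least as reliable as not testing.
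\end{abstract}

\section{Introduction}

A rejected pre-test seldom ends an empirical project. A researcher who finds differential pre-trends in a difference-in-differences (DID) design may add controls or drop some comparison regions. One who finds imbalanced covariates in a regression discontinuity design (RDD) may narrow the bandwidth. The test is run again, and what gets reported is the usual confidence interval (CI) of the first specification that passes.

\medskip
De Chaisemartin and D'Haultf\oe uille (2024), hereafter CD, settled the case of a researcher who has one specification and gives up if it fails. Under the null of valid specification, her CI covers at least at its nominal rate, conditional on passing. This follows from the Gaussian correlation inequality (Royen, 2014), because passing is a symmetric convex event. CD point to repeated testing as an important limitation of their analysis, and leave it open. Their argument does not extend: reporting the second specification means that the first one \emph{failed}, which is not a convex event and tends to select samples with large errors.

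\medskip
To fix ideas, consider an ordered menu of $m$ specifications. Specification $k$ delivers an estimator $\widehat\beta_k$ of a scalar $\beta_0$, its usual CI of level $1-\alpha$, and a vector $\widehat\theta_k$ of $q$ diagnostics, such as pre-trend coefficients. Let $\widehat\tau$ be the first specification whose test does not reject, with $\widehat\tau=\infty$ if there is none. We are interested in the coverage of the CIs that end up being reported,
$$\CC:=\lim_{n\to\infty}P\big(\beta_0\in \mathrm{CI}_{\widehat\tau}\,\big|\,\widehat\tau\le m\big).$$
The covariance of the estimators is \emph{separable} if it is the product of a term that depends on the two specifications and a term that depends on the two coefficients. This typically holds when each specification applies one set of weights to every period or outcome, and units have the same covariance across periods or outcomes, up to scale.

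\subsubsection*{Results under the null}

Our main result has two parts. First, under separability, if the test statistic is a quadratic form, such as an $F$-statistic, then
$$\CC\ge 1-\alpha .$$
The length of the menu, its order and the correlations between specifications are unrestricted, and need not be known to the reader. This rests on a new correlation inequality, for the first vector of a Gaussian sequence to enter an ellipsoid. Second, when $q\ge3$, this guarantee \emph{characterizes} quadratic tests. For any other bounded symmetric convex acceptance region, including that of the sup-$t$ test, some separable search under-covers. Tests that are all harmless when run once thus differ when run repeatedly.

\medskip
Such failures need both several diagnostics and several specifications: every symmetric convex test is safe if $q\le2$, or if there is only one retry. Without separability, on the other hand, one retry can almost double non-coverage. With a first test of level $\gamma$, the worst possible CC is exactly $(1-\alpha)(1-\gamma)$.

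\subsubsection*{Results under the alternative}

With invalid specifications, we compare CC with the unconditional coverage (UC) of a researcher who does not test. Suppose that violations vary across studies as a Gaussian scale mixture, with the same structure across specifications as the sampling errors. Then searching with a quadratic test weakly raises the share of reported CIs that cover. This includes differential linear trends, for which CD find that pre-testing can lower coverage at a given slope. For fixed violations, we extend CD's global result to searches.

\subsubsection*{Related literature and outline of the paper}

Besides CD, the closest paper is Hoshino and Nakano (2026). They show that ranking control groups by pre-treatment fit can make the usual test over-reject, and they build corrected CIs by replaying the selection rule. In a model with two controls, they find that the direction of the distortion depends on whether an estimator loads more on its own diagnostic or on its rival's. Separability excludes the harmful case. Zhao and Ding (2023) study one round of covariate adjustment after a balance test, and Roth (2022) studies one pre-trend test. Ferman, Pinto and Possebom (2020) and Armstrong and Koles\'ar (2018) study researchers who may choose a specification after seeing its estimate. Ours looks only at the tests. Finally, the literature on selective inference modifies the CI or the estimator (e.g., Lee et al., 2016; Sarfati and Vilfort, 2026), whereas we leave both unchanged.

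\medskip
Sections \ref{sec:null} and \ref{sec:alt} treat the null and the alternative, and Section \ref{sec:conc} concludes. Proofs are in the appendix.

\section{Results under the null hypothesis}\label{sec:null}

\subsection{Set-up and examples}

For $k=1,\dots,m$, let $Y_{k,n}:=\widehat\Sigma_{\beta,k}^{-1/2}(\widehat\beta_k-\beta_0)\in\R^p$ and $X_{k,n}:=\widehat\Sigma_{\theta,k}^{-1/2}\widehat\theta_k\in\R^q$ be the standardized error and diagnostics. We take $p=1$, except in Proposition \ref{prop:F}. Then $\mathrm{CI}_k$ covers if and only if $|Y_{k,n}|\le z$, where $z:=\Phi^{-1}(1-\alpha/2)$. ``Symmetric'' always means symmetric about the origin.

\begin{hyp}\label{h:1}~
\begin{enumerate}
\item $(Y_{k,n},X_{k,n})_{k\le m}$ converges in distribution to a centered Gaussian vector $(Z_k)_{k\le m}$, where $Z_k=(Y_k,X_k)$, $V(Y_k)=I_p$ and $V(X_k)$ is positive definite.
\item Specification $k$ passes if $T_{k,n}\le a_{k,n}$, where $T_{k,n}=T(X_{k,n})+o_P(1)$ and $a_{k,n}\to a_k>0$ in probability. The function $T:\R^q\to\R$ is convex and even, with $T(0)=0$.
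\end{enumerate}
\end{hyp}

This is CD's assumption, imposed jointly on the menu. A battery of tests is covered by taking for $T$ a maximum. The test is \emph{quadratic} if $T(x)=x'Qx$ with $Q$ positive semidefinite. Examples are the $F$-test, a sum of squared $t$-statistics, and a test on the average or the slope of the pre-trend coefficients.

\medskip
Let $\tau:=\min\{k:T(X_k)\le a_k\}$. Boundaries of convex sets are Lebesgue-null, and $P(\tau=1)>0$. Hence, by the continuous mapping theorem,
$$\CC=P(|Y_\tau|\le z\mid\tau\le m),$$
and we work with the Gaussian limit from now on.

\begin{hyp}[Separability]\label{h:2}
$\Cov(Z_j,Z_k)=R_{jk}\Sigma$ for all $j,k$, for some correlation matrix $R$ and some $\Sigma=\left(\begin{smallmatrix}I_p&\Sigma_{12}\\ \Sigma_{12}'&\Sigma_{22}\end{smallmatrix}\right)$.
\end{hyp}

Both $R$ and $\Sigma$ may be singular. When $m=1$, Assumption \ref{h:2} is vacuous.

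\medskip\noindent\textbf{Example DID.} Changing time-invariant controls, matching or reweighting on covariates, and changing the comparison group all amount to changing the weights $w_{ik}$ given to the units. Condition on the covariates and treatment groups. If every specification is valid, then $(\widehat\beta_k-\beta_0,\widehat\theta_k)=\sum_iw_{ik}e_i$, where $e_i$ collects the errors of unit $i$, differenced with respect to the reference period. If $\Cov(e_i,e_l)=\omega_{il}V$, the covariance between specifications $j$ and $k$ is $(w_j'\omega w_k)V$. So Assumption \ref{h:2} holds whenever a central limit theorem applies and standard errors are consistent. Serial correlation is arbitrary, and units may have different scales and be correlated. They may not have autocovariances of different shapes, and the weights may not depend on pre-treatment outcomes.

\medskip\noindent\textbf{Example RDD.} Specification $k$ is a local polynomial estimator with a symmetric kernel and bandwidth $c_kh_n$. It is applied to the outcome and to each covariate, and its bias is negligible. Let $K_k$ be its equivalent kernel, rescaled by $c_k$. Let $V_+$ and $V_-$ be the limits, on the two sides of the cutoff, of the conditional variance of the outcome and covariates. The asymptotic covariance between $j$ and $k$ is proportional to $(\int_0^\infty K_jK_k)(V_++V_-)$. Here, separability needs no homoskedasticity assumption.

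\subsection{Main results}

\subsubsection{Conservative inference after a search}

\begin{thm}\label{t:main}
Under Assumptions \ref{h:1} and \ref{h:2}, $\CC\ge1-\alpha$ in each of the following cases:
\begin{enumerate}
\item[(i)] the test is quadratic;
\item[(ii)] $q\le2$ and $a_1=\dots=a_m$;
\item[(iii)] $a_1=\dots=a_m$, and either $m=2$ and $|R_{12}|<1$, or $R_{jk}=r\in[0,1)$ for all $j\ne k$.
\end{enumerate}
\end{thm}

The conditional law of $Y_\tau$ is symmetric, so one-sided CIs with $\alpha\le1/2$ are also conservative. In case (i), the researcher may change the level of the test along the way, and may come back to a specification already tried. That case follows from the next inequality, which for $m=1$ is a special case of the inequality of Khatri (1967) and \v Sid\'ak (1967).

\begin{prop}\label{prop:seq}
Let $Z_1,\dots,Z_m\in\R^d$ be centered and jointly Gaussian, with $\Cov(Z_j,Z_k)=R_{jk}\Sigma$ for a correlation matrix $R$. Let $Q$ be positive semidefinite, $a_1,\dots,a_m\in\R$, and $\tau:=\min\{k:Z_k'QZ_k\le a_k\}$. Then, for all $b\in\R^d$ and $c\ge0$,
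$$P(|b'Z_\tau|>c,\ \tau\le m)\le P(|b'Z_1|>c)\,P(\tau\le m).$$
\end{prop}

The idea is to make the test worse, one dimension at a time. A search misses $\beta_0$ more often if the test is made more lenient on CIs that miss, and stricter on CIs that cover. The two hyperplanes $\{b'x=\pm c\}$ cut an ellipsoid along translates of the same set. The cylinder through these two sections is therefore such a worse test. It is still quadratic, and it ignores one direction. By separability, the noise in that direction is independent of the entire search, so it can be integrated out and the argument repeated.

\subsubsection{Which tests can be repeated?}

Let $A\subset\R^q$ be compact, convex and symmetric, with nonempty interior. Say that $A$ is \emph{search-proof} if the test with acceptance region $A$ yields $\CC\ge1-\alpha$ for all $\alpha$, $m$, $R$ and $\Sigma$ in Assumptions \ref{h:1} and \ref{h:2}.

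\begin{thm}\label{t:char}
If $q\le2$, every such $A$ is search-proof. If $q\ge3$, $A$ is search-proof if and only if it is an ellipsoid. When it is not an ellipsoid, for every $\alpha\in(0,1)$ there is a separable menu with $\CC<1-\alpha$.
\end{thm}

For the converse, we use the Blaschke--Kakutani theorem to find a direction in which the sections of $A$ change shape. We then build a menu whose diagnostics fill a plane, except for holes shaped like the central section. The search fails only when a section fits inside a hole, which is easier when the estimation error is small. Studies with small errors are thus the ones that go unreported.

\medskip
The proof shows in particular that the sup-$t$ test with three pre-trends under-covers for some critical value. The menus involved are long and their tests rarely pass. Theorem \ref{t:char} rules out a general guarantee, but does not say that distortions are large in applications.

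\subsubsection{Several parameters and adaptive searches}

With the $F$-test, the parameter may be a vector, and the researcher may use the test statistics to decide what to try next and when to stop.

\begin{prop}\label{prop:F}
Suppose that Assumptions \ref{h:1} and \ref{h:2} hold with $p\ge1$, $\Sigma_{22}=I_q$ and $T(x)=x'x$, and fix $a>0$. Let $\widehat\tau=\varrho(T_{1,n},\dots,T_{m,n})\in\{1,\dots,m,\infty\}$, where $\varrho$ is continuous almost surely under the limit law. Assume that $\varrho(f)=1$ if $f_1\le a$, and that $f_{\varrho(f)}\le a$ whenever $\varrho(f)\le m$. Then, for every symmetric convex $C\subset\R^p$,
$$\lim_{n\to\infty}P(Y_{\widehat\tau,n}\in C\mid\widehat\tau\le m)\ge P(Y_1\in C).$$
\end{prop}

Wald regions and simultaneous event-study bands therefore remain valid.

\subsection{Searches without separability}

\begin{thm}\label{t:worst}
Suppose that Assumption \ref{h:1} holds and that the first test has asymptotic level $\gamma\in(0,1)$. Then $\CC\ge(1-\alpha)(1-\gamma)$. For all $\alpha$ and $\gamma$, this bound is the infimum of $\CC$, even among menus where all tests have level $\gamma$ and each $Y_k$ is independent of $X_k$. If $\gamma\le\alpha$, the value $(1-\alpha)/(1+\gamma)$ is attained with $q=1$ and $m=2$.
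\end{thm}

The lower bound is immediate, and the point is that it cannot be improved. With $\alpha=\gamma=5\%$, one retry can bring coverage down to $90.5\%$, and the worst case is $90.25\%$. If $\gamma\ge\alpha$, no fixed critical value restores coverage $1-\alpha$ for all menus. If $\gamma<\alpha$, reporting CIs of level $(1-\alpha)/(1-\gamma)$ does. For instance, after a $1\%$ pre-test, it is enough to replace $1.96$ by $2.05$.

\medskip
One common non-separable search is nonetheless safe. In an experiment, let $\widehat\beta$ be the difference in mean outcomes and $\widehat\theta$ the differences in means of $q$ covariates. Fix $0\le d_1<\dots<d_m<q$. Specification $k$ residualizes $\widehat\beta$ on the first $d_k$ entries of $\widehat\theta$. It runs an $F$-test on the remaining entries, residualized in the same way.

\begin{prop}\label{prop:controls}
If $\sqrt n(\widehat\beta-\beta_0,\widehat\theta)$ is asymptotically centered normal, with a nonsingular and consistently estimated variance, this search has $\CC\ge1-\alpha$.
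\end{prop}

\section{Results under the alternative}\label{sec:alt}

As in CD, violations are of the order of the sampling error. Assumptions \ref{h:1} and \ref{h:2} are maintained, except that $Z_k$ now has mean $\mu_k=(\mu_{1k},\mu_{2k})\in\R\times\R^q$. We write $P_\mu$ for the corresponding law, and let $\UC_k:=P_\mu(|Y_k|\le z)$.

\subsection{Violations that vary across studies}

The reliability of a literature depends both on the coverage at each $\mu$ and on how often studies with that $\mu$ get reported. To account for both, we draw $\mu$ at random (see Kwon and Roth, 2024, for priors on violations of parallel trends), and let
$$\overline{\CC}:=\frac{E[P_\mu(|Y_\tau|\le z,\ \tau\le m)]}{E[P_\mu(\tau\le m)]},\qquad \overline{\UC}:=E[\UC_1].$$

\begin{thm}\label{t:random}
Suppose that the test is quadratic and that $\mu_k=S\nu_k$. Here $(\nu_k)_{k\le m}$ is centered Gaussian with $\Cov(\nu_j,\nu_k)=R_{jk}\Omega$, and $S\ge0$ is independent of it. Then $\overline{\CC}\ge\overline{\UC}$, for every positive semidefinite $\Omega$ and every distribution of $S$.
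\end{thm}

No relation between $\Omega$ and $\Sigma$ is needed. Through $S$, violations may be heavy-tailed, or zero in a fraction of studies. They may also be so large that the first test almost always fails.

\medskip\noindent\textbf{Example DID.} Specifications weight equally sized regions, whose sampling errors are i.i.d. Each region also deviates from the common trend by an i.i.d. Gaussian vector, which the standard errors ignore. Then Theorem \ref{t:random} applies. Differential linear trends correspond to $\Omega$ of rank one. Pre-testing can lower coverage at a given slope, but neither pre-testing nor searching can lower it on average over such slopes.

\subsection{Fixed violations}

\begin{thm}\label{t:fixed}
Suppose that $\Sigma_{22}=I_q$, $T(x)=x'x$, and $\mu_{1k}=\Sigma_{12}\mu_{2k}$ for all $k$. Then $\CC\ge\min_{k\le m}\UC_k$.
\end{thm}

The case $m=1$ is Theorem 4 of CD, who discuss when this link between the two biases is plausible. If the baseline specification has the lowest coverage in the menu, searching is at least as reliable as reporting the baseline untested. Also, since $z$ is arbitrary, any common critical value that is valid for each specification remains valid after the search.

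\section{Concluding remarks}\label{sec:conc}

Whether one may test again after a rejection depends on the test and on the covariance across specifications. With separable covariance, quadratic tests can be repeated at will under the null. Beyond two diagnostics, they are the only symmetric convex tests that can. This is a reason to prefer the joint $F$-test to checking pre-trend coefficients one by one. Without separability, the loss can be almost as large as the level of the first test.

\medskip
These guarantees have limits. They average over the specifications that may be reported, so coverage given that a particular one is reported can be low. They do not cover researchers who look at the estimates, and they do not make a passed test strong evidence for the identifying assumption. Finally, we do not know whether Proposition \ref{prop:seq} extends from slabs to all symmetric convex sets. For vector parameters, we have proved this only for the $F$-test under the null.

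\appendix
\section{Proofs}

We use Anderson's (1955) theorem in the following form. If $N$ is centered Gaussian and $C$ is symmetric and convex, then $t\mapsto P(N+ty\in C)$ is even, and non-increasing on $[0,\infty)$. The Euclidean norm is denoted by $|\cdot|$.

\subsection{Proposition \ref{prop:seq}}

In the following lemma, $S_k$ stands for passing and $M_k$ for missing.

\begin{lem}\label{l:ex}
Let $S_k,S_k^*,M_k$, $k=1,\dots,m+1$, be events such that $S_{m+1}$ and $S_{m+1}^*$ always occur and
\begin{equation}\label{e:ex}
S_k\cap M_k\subset S_k^*\subset S_k\cup M_k,\qquad k\le m.
\end{equation}
Let $\sigma$ and $\sigma^*$ be the first indices at which $S_k$ and $S_k^*$ occur. If $M_\sigma$ occurs, so does $M_{\sigma^*}$.
\end{lem}

\noindent\emph{Proof.} If $M_\sigma$ occurs, so does $S^*_\sigma$, and thus $\sigma^*\le\sigma$. If $\sigma^*<\sigma$, then $S^*_{\sigma^*}$ occurs while $S_{\sigma^*}$ does not, so $M_{\sigma^*}$ occurs. $\square$

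\medskip
Writing $Z_k=\Sigma^{1/2}W_k$ and changing $Q$ and $b$, we may assume that $\Sigma=I_d$. Add a copy $Z_{m+1}$ of $Z_1$, independent of $(Z_1,\dots,Z_m)$, and set $a_{m+1}=\infty$. The extended family is still separable. With $\sigma:=\min(\tau,m+1)$,
\begin{equation}\label{e:default}
P(|b'Z_\sigma|>c)=P(|b'Z_\tau|>c,\ \tau\le m)+P(|b'Z_1|>c)P(\tau>m).
\end{equation}
It is therefore enough to prove that
\begin{equation}\label{e:dom}
P(|b'Z_\sigma|>c)\le P(|b'Z_1|>c).
\end{equation}
We prove \eqref{e:dom} by induction on $d$, simultaneously for all $Q$, $a_1,\dots,a_m$, $b$ and $c$. It is trivial if $d=0$ or $b=0$.

\medskip
Otherwise, let $u$ minimize $u'Qu$ subject to $b'u=1$. The minimum $\lambda\ge0$ is attained, because the objective is a nonnegative quadratic function. The first-order condition is $Qu=\lambda b$. Let $Q^*:=Q-\lambda bb'$. Then
$$Q^*u=0,\qquad x'Q^*x=(x-(b'x)u)'Q(x-(b'x)u)\ge0.$$
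Define
$$S_k=\{Z_k'QZ_k\le a_k\},\quad M_k=\{|b'Z_k|>c\},\quad S_k^*=\{Z_k'Q^*Z_k\le a_k-\lambda c^2\}.$$
Since $x'Qx=x'Q^*x+\lambda(b'x)^2$, \eqref{e:ex} holds. By Lemma \ref{l:ex}, $P(|b'Z_\sigma|>c)\le P(|b'Z_{\sigma^*}|>c)$.

\medskip
Let $V_k$ be the orthogonal projection of $Z_k$ on $u^\perp$, and let $\zeta_k:=u'Z_k/|u|\sim\N(0,1)$. Then $b'Z_k=b'V_k+\zeta_k/|u|$. By separability, $\Cov(\zeta_j,V_k)=0$ for all $j,k$, so the families $(\zeta_k)$ and $(V_k)$ are independent. As $Q^*u=0$, the index $\sigma^*$ is a function of $(V_k)$. Hence,
$$P(|b'Z_{\sigma^*}|>c)=E[\psi(|b'V_{\sigma^*}|)],\qquad \psi(t):=P(|t+\zeta_1/|u||>c),$$
and $\psi$ is non-decreasing on $[0,\infty)$. Now $(V_k)$ is a separable family in dimension $d-1$, and $\sigma^*$ is its first passage index for the form $Q^*$ and the thresholds $a_k-\lambda c^2$. Apply the induction hypothesis to this fixed index, at every level $c'\ge0$. It shows that $|b'V_{\sigma^*}|$ is stochastically smaller than $|b'V_1|$. Thus $E[\psi(|b'V_{\sigma^*}|)]\le E[\psi(|b'V_1|)]=P(|b'Z_1|>c)$, which proves \eqref{e:dom}. $\square$

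\subsection{Theorem \ref{t:main}}

\paragraph{Case (i).} Apply Proposition \ref{prop:seq} to $Z_k=(Y_k,X_k)$, with $b'Z_k=Y_k$ and a form that involves only $X_k$.

\paragraph{Case (ii).} Let $A:=\{T\le a_1\}$. If $q=1$ or $A$ is unbounded, $A$ is an interval, a strip or the whole space, and case (i) applies. So let $q=2$ and $A$ be compact. Write $Y_k=b'X_k+N_k$, with $b'=\Sigma_{12}\Sigma_{22}^{-1}$. By separability, $(N_k)$ is independent of $(X_k)$. By Anderson's theorem and \eqref{e:default}, it suffices to prove \eqref{e:dom} for $b'X_\sigma$ and every $c>0$.

If $A\subset\{|b'x|\le c\}$, apply Lemma \ref{l:ex} with $S_k^*=\emptyset$ for $k\le m$. Otherwise, $I:=A\cap\{b'x=c\}$ is a segment of positive length. Let $u$ be its midpoint, so that $-I=I-2u$, and consider the symmetric strip $A^*:=I+\R u$. Its part with $|b'x|\le c$ is the convex hull of $I\cup(-I)$, which lies in $A$. Next, let $x\in A$ with $b'x>c$. The segments from $x$ to the points of $-I$ must cross $\{b'x=c\}$ inside $I$, which forces $x\in A^*$. The case $b'x<-c$ is symmetric. So \eqref{e:ex} holds with $S_k^*=\{X_k\in A^*\}$. A symmetric strip is the acceptance region of a quadratic test, and \eqref{e:dom} concludes.

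\paragraph{Case (iii).} If $m=2$, changing $Z_2$ into $-Z_2$ lets us assume that $r:=R_{12}\ge0$. Write $Z_k=\Sigma^{1/2}W_k$ with $W_k=\xi+\eta_k$, where $\xi\sim\N(0,rI)$ and the $\eta_k\sim\N(0,(1-r)I)$ are all independent. Then $Y_k=b'W_k$ with $|b|=1$. Passing means that $W_k$ lies in a symmetric convex set $D$ with nonempty interior. For $t<1$, let $\pi_t(x):=P(\N(x,(1-t)I)\in D)$. This function is even and log-concave (Pr\'ekopa, 1973). Conditional on $\tau\le m$:
\begin{itemize}
\item $\xi$ has a density proportional to $1-(1-\pi_r)^m$ with respect to $\N(0,rI)$;
\item given $\xi$, $W_\tau$ follows $\N(\xi,(1-r)I)$ conditioned on $D$.
\end{itemize}
The derivative of $s\mapsto\log(1-(1-e^s)^m)$ on $s<0$ is $m/\sum_{j=0}^{m-1}(1-e^s)^{-j}$, which is positive and non-increasing. So the density above is even and log-concave. By Caffarelli's (2000) theorem, the optimal transport map from a Gaussian law $\N(0,rI)$ to a log-concave reweighting of it is 1-Lipschitz. Hence the conditional law of $\xi$ is that of $\sqrt r\,\varphi(g)$, where $g\sim\N(0,I)$ and $\varphi$ is 1-Lipschitz. By uniqueness of that map, $\varphi$ is odd.

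For the second step we use F\"ollmer's process, in the spirit of Mikulincer and Shenfeld (2024). With $B$ an independent Brownian motion, let
$$V_t=\sqrt r\,\varphi(g)+\int_r^t\nabla\log\pi_s(V_s)\,ds+B_t-B_r,\qquad r\le t<1.$$
As $-(1-s)^{-1}I\preceq\nabla^2\log\pi_s\preceq0$, this equation has a unique solution for every path. It is the Doob transform of Brownian motion conditioned to end in $D$. So, as $t\to1$, $V_t$ converges in law to the conditional law of $W_\tau$. The drift is the gradient of a concave function, and cannot increase the distance between two solutions. Replacing $(g,B)$ by $(g+g',B+\int h)$ thus moves $V_t$ by at most
$$\sqrt r\,|g'|+\int_r^1|h|\le\Big(|g'|^2+\int_r^1|h|^2\Big)^{1/2}.$$
Therefore $b'V_t$ is 1-Lipschitz in the Cameron--Martin norm. It is also odd in $(g,B)$, so zero is a median. By the Gaussian isoperimetric inequality (Borell, 1975), such a function exceeds its median by more than $z$ with probability at most $1-\Phi(z)$. Thus $P(|b'V_t|>z)\le\alpha$, and we let $t\to1$. $\square$

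\subsection{Theorem \ref{t:char}}

The positive statements follow from Theorem \ref{t:main}. Let $q\ge3$, let $A$ not be an ellipsoid, and let $\|\cdot\|$ be the norm whose unit ball is $A$. Fix $z>0$. Below, $c$ and $C$ denote positive constants that do not depend on $\delta$ or $y$, and may change from line to line.

\paragraph{Step 1: choice of a plane.} The parallelogram law fails for some pair of vectors, so the norm is not Euclidean on some three-dimensional subspace $\mathcal V$. The Blaschke--Kakutani theorem (Kakutani, 1939; Amir, 1986) states that a normed space of dimension at least three is Euclidean if every two-dimensional subspace is the range of a projection of norm one. So some plane of $\mathcal V$ is not the range of such a projection. By compactness of the set of norm-one projections, these planes form an open set. The norm of $\mathcal V$ is differentiable almost everywhere. By Fubini's theorem, we can therefore pick one of these planes, $\mathcal E$, such that the norm of $\mathcal V$ is differentiable at almost every point of $\mathcal E$.

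Take $v\in\mathcal V\setminus\mathcal E$ with $\|v\|=1$, and define the open sections
$$A_y:=\{u\in\mathcal E:\|u+yv\|<1\}.$$
They are uniformly bounded, and for $|y|<1$,
\begin{equation}\label{e:sand}
(1-|y|)A_0\subset A_y\subset(1+|y|)A_0.
\end{equation}
Identify $\mathcal E$ with $\R^2$ in such a way that $\area(A_0)=1$.

\paragraph{Step 2: off-center sections need more room.} We show that there are $\kappa>0$ and $y_1\in(0,1/2)$ such that, for $|y|\le y_1$,
\begin{equation}\label{e:room}
H\subset\mathcal E\text{ symmetric, convex, and containing a translate of }A_y\ \Longrightarrow\ \area(H)\ge1+\kappa|y|.
\end{equation}
For $w\in\mathcal V$ with $\|w\|<1$, let $B_w:=\{u\in\mathcal E:\|u+w\|<1\}$. For $u\in\mathcal E$ with $\|u\|=1$, let $r_w(u):=\sup\{r:ru\in B_w\}$. Then $|r_w(u)-1|\le\|w\|$. If the norm has gradient $n(u)$ at $u$, then $r_w(u)=1-n(u)'w+o(\|w\|)$. Let $\chi$ be the law of $U/\|U\|$, with $U$ uniform on $A_0$. By dominated convergence,
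$$\area(B_w\cup B_{-w})=\int\max(r_w,r_{-w})^2d\chi=1+2\int|n(u)'w|\,d\chi(u)+o(\|w\|).$$
Suppose that the last integral vanishes at some $w\ne0$. By convexity, $\|u+tw\|\ge\|u\|$ for all $t$ and almost all $u\in\mathcal E$, hence for all $u\in\mathcal E$. Then $w\notin\mathcal E$, and the projection on $\mathcal E$ along $w$ has norm one, a contradiction. So the integral is a norm in $w$, and $\area(B_w\cup B_{-w})\ge1+c\|w\|$ for small $w$.

Now let $H\supset A_y+x$. By \eqref{e:sand} and symmetry, $H$ contains $(1-|y|)A_0+[-x,x]$, whose area is at least $(1-|y|)^2+c\|x\|$. This gives \eqref{e:room} when $\|x\|\ge C|y|$, for $C$ large. When $\|x\|<C|y|$, note that $A_y+x=B_w$ with $w=yv-x$, and that $c|y|\le\|w\|\le(C+1)|y|$. As $H\supset B_w\cup B_{-w}$, \eqref{e:room} follows for $y_1$ small.

\paragraph{Step 3: a perforated plane.} Fix $\lambda$ such that the sets $\lambda j+A_0$, $j\in\mathbb Z^2$, are disjoint. For $\delta\in(0,1)$, let
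$$\mathcal P:=\R^2\setminus\bigcup_{j\in\mathbb Z^2}(\lambda j+\delta A_0).$$
Let $G$ be a $2\times2$ matrix with i.i.d. $\N(0,1)$ entries. The set $A_y-G\mathcal P$ is periodic under $\lambda G\mathbb Z^2$. Let $h(y)$ be its expected area per period cell, and let $e(y):=\lambda^2E|\det G|-h(y)$ be the expected uncovered area. A point $u$ is uncovered if and only if $A_y-u$ does not meet $G\mathcal P$. For $|y|\le y_1$, $A_y$ is nonempty and connected, so it must then fit in a single hole. Hence,
$$e(y)=E\big[\area\{x:A_y+x\subset\delta GA_0\}\big].$$

\emph{Upper bound.} Let $\Gamma$ be half the sum of the squared entries of $G$. It has a Gamma$(2,1)$ law, and $\area(\delta GA_0)=\delta^2|\det G|\le\delta^2\Gamma$. The set of admissible $x$ lies in $\delta GA_0$, since $0\in A_y$. By \eqref{e:room}, it is empty unless $\delta^2\Gamma\ge1+\kappa|y|$. As $E[\Gamma\ind{\Gamma\ge s}]=(s^2+2s+2)e^{-s}$,
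\begin{equation}\label{e:up}
e(y)\le C\delta^{-2}\exp\big(-(1+\kappa|y|)/\delta^2\big),\qquad|y|\le y_1.
\end{equation}

\emph{Lower bound.} Consider the event that $\delta G-(1+3\delta^2)I$ has operator norm at most $\delta^2$, for the norm $\|\cdot\|$. It is a set of matrices of volume $c\delta^4$, on which $\Gamma\le\delta^{-2}+C$. So its probability is at least $c\delta^4e^{-1/\delta^2}$. On this event, $\delta GA_0\supset(1+2\delta^2)A_0$. By \eqref{e:sand}, every $x\in\delta^2A_0$ is then admissible if $|y|\le\delta^2$. Hence, for small $\delta$,
\begin{equation}\label{e:low}
e(y)\ge c\,\delta^8e^{-1/\delta^2},\qquad|y|\le\delta^2.
\end{equation}

Let $Y\sim\N(0,1)$ and $\eps:=\delta^{3/2}$. We use \eqref{e:low} on $\{|Y|\le\delta^{1/2}\}$, \eqref{e:up} on $\{z<|Y|\le y_1/\eps\}$, and $e\le C$ elsewhere. This gives
\begin{align*}
E[e(\eps Y)\ind{|Y|\le z}]&\ge c\,\delta^{17/2}e^{-1/\delta^2},\\
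E[e(\eps Y)\ind{|Y|>z}]&\le C\delta^{-2}e^{-1/\delta^2-\kappa z/\sqrt\delta}+Ce^{-y_1^2/(2\delta^3)}.
\end{align*}
The second quantity is negligible relative to the first as $\delta\to0$. We can thus fix $\delta$ such that $e(\eps Y)$ has a larger mean given $|Y|\le z$ than given $|Y|>z$. Equivalently,
\begin{equation}\label{e:harm}
E[h(\eps Y)\ind{|Y|\le z}]<P(|Y|\le z)\,E[h(\eps Y)].
\end{equation}

\paragraph{Step 4: a finite pattern.} Let $\mathcal P_N:=\mathcal P\cap[-N,N]^2$. Given an invertible $G$, the sets $A_y-G\mathcal P_N$ and $(A_y-G\mathcal P)\cap G[-N,N]^2$ differ only within a bounded distance of the boundary of $G[-N,N]^2$. Also, the first has area at most $CN^2(1+\Gamma)$. By dominated convergence, $(\lambda/2N)^2E[\area(A_y-G\mathcal P_N)]\to h(y)$, boundedly in $y$. So \eqref{e:harm} holds with $E[\area(A_y-G\mathcal P_N)]$ in place of $h(y)$, for $N$ large. Now let finite sets increase to a dense subset of $\mathcal P_N$. Since $A_y$ is open, monotone convergence yields points $p_1,\dots,p_m$ such that \eqref{e:harm} holds with $h$ replaced by
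$$\widetilde h(y):=E\Big[\area\Big(\bigcup_{k\le m}(A_y-Gp_k)\Big)\Big].$$

\paragraph{Step 5: the menu.} Let $(Y^i,U^i)$, $i=0,1,2$, be independent standard Gaussian vectors in $\R\times\mathcal E$, and let $G$ have columns $U^1,U^2$. For $L>0$, let $s_k:=(1+|p_k|^2/L^2)^{-1/2}$ and
$$Y_k:=s_k\big(Y^0+(p_{k1}Y^1+p_{k2}Y^2)/L\big),\qquad X_k:=s_k(LU^0+Gp_k)+\eps Y_kv.$$
Then $Z_k$ combines the three i.i.d. vectors $(Y^i,LU^i+\eps Y^iv)$ with the unit weight vector $s_k(1,p_k/L)$. So Assumption \ref{h:2} holds.

The variable $u=LU^0$ has density $(2\pi L^2)^{-1}e^{-|u|^2/(2L^2)}$. For large $L$, passing any test requires $|u|\le C(1+\Gamma^{1/2})$. For fixed $u$, as $L\to\infty$, $Y_k\to Y^0$ and $X_k\to u+Gp_k+\eps Y^0v$. By dominated convergence,
\begin{align*}
2\pi L^2P(|Y_\tau|\le z,\ \tau\le m)&\to E[\widetilde h(\eps Y)\ind{|Y|\le z}],\\
2\pi L^2P(\tau\le m)&\to E[\widetilde h(\eps Y)].
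\end{align*}
By Step 4, $\CC<P(|Y|\le z)$ for $L$ large. If $q>3$, add to $(X_k)$ a small independent Gaussian noise with covariance proportional to $R_{jk}I_q$. This makes $\Sigma_{22}$ positive definite. The strict inequality persists, because $P(X_k\in\partial A)=0$. $\square$

\medskip
For the cube in $\R^3$, we can take $\mathcal E=\{u_1+u_2+u_3=0\}$, with a multiple of its usual metric, and $v=(1,1,1)$. Indeed, the gradients $n(u)$ are the signed basis vectors, which span $\R^3$. The coordinates of $X_k$ then have equal variances, so the test is a sup-$t$ test.

\subsection{Proposition \ref{prop:F}}

Let $F_k:=|X_k|^2$ and $\tau:=\varrho(F_1,\dots,F_m)$. We adapt the representation used by CD to prove their Proposition 1. By separability, the vectors $N_k:=Y_k-\Sigma_{12}X_k$ are independent of $(X_j)_{j\le m}$, and the law of $(X_j)_{j\le m}$ is invariant under a common orthogonal transformation. Hence $P(Y_k\in C\mid F_1,\dots,F_m)=g(F_k)$, where
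$$g(f):=P(\sqrt f\,\Sigma_{12}\omega+N_1\in C)$$
and $\omega$ is independent and uniform on the sphere. By Anderson's theorem, $g$ is non-increasing. Let $\bar g:=g-E[g(F_1)]$. The assumptions on $\varrho$ imply that
$$E[\bar g(F_\tau)\ind{\tau\le m}]\ge E[\bar g(F_1)\ind{F_1\le a}]+\bar g(a)P(F_1>a,\ \tau\le m).$$
If $\bar g(a)\ge0$, both terms on the right are nonnegative. Otherwise, the second term is at least $\bar g(a)P(F_1>a)\ge E[\bar g(F_1)\ind{F_1>a}]$, and the sum is at least $E[\bar g(F_1)]=0$. $\square$

\subsection{Theorem \ref{t:worst}}

By the Khatri--\v Sid\'ak inequality, a symmetric slab and a symmetric convex set are nonnegatively correlated under a centered Gaussian law. Hence $\CC\ge P(|Y_1|\le z,\ \tau=1)\ge(1-\alpha)(1-\gamma)$.

For sharpness, let $\xi_0,\xi_1,\dots$ be i.i.d. $\N(0,1)$, and set $Y_k:=\xi_{k-1}$ and $X_k:=(\xi_k,\dots,\xi_{k+q-1})$. Use the sup-$t$ test of level $\gamma$. Its critical value $a$ is at least $z$ for $q$ large, and already for $q=1$ if $\gamma\le\alpha$. If $\tau=k\ge2$, test $k-1$ failed and test $k$ passed, so $|Y_k|=|\xi_{k-1}|>a\ge z$. Thus $\CC=(1-\alpha)(1-\gamma)/P(\tau\le m)$. The denominator tends to one as $m\to\infty$, and equals $1-\gamma^2$ when $q=1$ and $m=2$. $\square$

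\subsection{Proposition \ref{prop:controls}}

Orthonormalize the limits of the entries of $\sqrt n\,\widehat\theta$, in order, into $\xi_1,\dots,\xi_q$. The limit of $\sqrt n(\widehat\beta-\beta_0)$ is then $\sum_{j=0}^qg_j\xi_j$, with $g_0\ne0$ and $\xi_0,\dots,\xi_q$ i.i.d. $\N(0,1)$. The $k$th test statistic converges to $\sum_{j>d_k}\xi_j^2$, and $Y_k$ is proportional to $g_0\xi_0+\sum_{j>d_k}g_j\xi_j$. Define $\rho_k\ge0$ by
$$\rho_k^2:=\frac{\sum_{j>d_k}g_j^2}{g_0^2+\sum_{j>d_k}g_j^2},$$
which is non-increasing in $k$. The event $\{\tau=k\}$ depends on $(\xi_j)_{j>d_k}$ only through its norm. By rotating this vector, we may replace $Y_k$ on that event by $Y(\rho_k)$, where $Y(\rho):=\rho\xi_q+(1-\rho^2)^{1/2}\xi_0$. Let
$$D_k(\rho):=P(|Y(\rho)|\le z,\ \tau\le k)-(1-\alpha)P(\tau\le k),$$
so that $D_0=0$ and $D_k(0)=0$. Given $\xi_1,\dots,\xi_{q-1}$, the event $\{\tau\le k\}$ has the form $\{\xi_q^2\le t\}$. The probability of a symmetric rectangle under a standard bivariate normal law is non-decreasing in the absolute correlation (\v Sid\'ak, 1968). So $D_k$ is non-decreasing on $[0,1]$. Therefore,
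\begin{align*}
(\CC-1+\alpha)P(\tau\le m)&=\sum_{k=1}^m[D_k(\rho_k)-D_{k-1}(\rho_k)]\\
&=D_m(\rho_m)+\sum_{k<m}[D_k(\rho_k)-D_k(\rho_{k+1})]\ge0.\quad\square
\end{align*}

\subsection{Theorem \ref{t:random}}

Given $S=s$, and after integrating out $(\nu_k)$, the family $(Z_k)$ is centered Gaussian with covariances $R_{jk}(\Sigma+s^2\Omega)$. Let $\pi(s):=P(\tau\le m\mid S=s)$ and $U(s):=P(|Y_1|\le z\mid S=s)$. By Proposition \ref{prop:seq},
$$P(|Y_\tau|\le z,\ \tau\le m\mid S=s)\ge\pi(s)U(s).$$
The function $U$ is non-increasing, and so is $\pi$. To see the latter, let $\lambda_1(s)\ge\dots\ge\lambda_q(s)$ be the eigenvalues of $Q^{1/2}(\Sigma_{22}+s^2\Omega_{22})Q^{1/2}$, each of which is non-decreasing in $s$. Then $(X_k'QX_k)_{k\le m}$ has the same law as $(\sum_i\lambda_i(s)x_{ik}^2)_{k\le m}$, where the vectors $(x_{ik})_{k\le m}$ are i.i.d. $\N(0,R)$. Chebyshev's association inequality now gives $E[\pi(S)U(S)]\ge E[\pi(S)]\,\overline{\UC}$. $\square$

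\subsection{Theorem \ref{t:fixed}}

If $\Sigma_{12}=0$, all the coverage rates equal $1-\alpha$. Otherwise, as in CD's proof for $m=1$, let $\rho:=|\Sigma_{12}|$ and
$$t_k:=\Sigma_{12}X_k/\rho,\qquad H_k:=|X_k|^2-t_k^2,\qquad N_k:=Y_k-\rho t_k.$$
By separability, the three families $(t_k)$, $(H_k)$ and $(N_k)$ are mutually independent. By the condition on the biases, $N_k\sim\N(0,1-\rho^2)$ and $t_k\sim\N(\mu_{1k}/\rho,1)$. Add an independent $t_{m+1}\sim\N(\max_k|\mu_{1k}|/\rho,1)$. For $c\ge0$, apply Lemma \ref{l:ex} with
$$S_k=\{t_k^2+H_k\le a_k\},\qquad M_k=\{|t_k|>c\},\qquad S_k^*=\{H_k\le a_k-c^2\}.$$
Since $\sigma^*$ is independent of $(t_k)$,
$$P(|t_\sigma|>c)\le\max_{k\le m+1}P(|t_k|>c)=P(|t_{m+1}|>c).$$
As in \eqref{e:default}, it follows that given $\tau\le m$, $|t_\tau|$ is stochastically smaller than $|t_{m+1}|$. By Anderson's theorem,
$$\CC\ge P(|\rho t_{m+1}+N_1|\le z)=\min_{k\le m}\UC_k.\quad\square$$

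\end{document}
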